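\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kdim}{\operatorname{K.dim}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Finitely generated injective modules over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D50, 16P40, 16P60, 16K40}

\begin{abstract}
We show that a finitely generated injective module over a left and right
Noetherian ring need not be Artinian. For every countable ordinal
$\alpha\geq 1$ we construct a simple Noetherian domain having a cyclic
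injective module of Krull dimension $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the following condition on a Noetherian ring $R$:
\begin{center}
$(\dagger)$\quad Every finitely generated injective left $R$-module is Artinian.
\end{center}
Condition $(\dagger)$ is a module version of the fact that a Noetherian
self-injective ring is Artinian. Answering questions raised by J.W. Fisher
and F.L. Sandomierski in 1971, R.W. Miller and D.R. Turnidge \cite{MT} used
rings of infinite matrices to produce, among other things, an injective
module that is Noetherian but not Artinian. This leaves the case where the
ring itself is Noetherian.

There the known results are positive. Fisher \cite[Corollary 3.3]{Fi} showed
that Noetherian injective modules over commutative rings are Artinian.
C. Vinsonhaler \cite[Theorem A]{V} proved that a left Noetherian ring whose
left injective hull is finitely generated is left Artinian, and further
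affirmative results are due to A.V. Jategaonkar \cite{J}. Later P.F. Smith
\cite{PFS} showed that if an injective module over a commutative Noetherian
ring has Krull dimension, then this dimension is at most one. As far as we
know it has remained open whether $(\dagger)$ always holds, even for rings
that are only left Noetherian.

Non-Artinian modules do arise inside injective hulls of simple modules, see
\cite{GS} and the survey \cite{Mu}. Call a module {\it monolithic} if it has
an essential simple submodule. Over the quantum plane, P.A.A.B. Carvalho and
I.M. Musson \cite[Theorem 3.1]{CM} found a cyclic monolithic module whose
quotient by its socle is uniserial of infinite length. That module is not
injective. Indeed an injective module over a domain is divisible, and it is
already unusual for a nonzero finitely generated module to be divisible. The
standard examples are the simple modules over the domains of J.H. Cozzens
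\cite{Cz}, and these have finite length.

We show that $(\dagger)$ can fail, even for simple domains.

\begin{theorem}\label{main}
Let $k$ be a countable field and $\alpha\geq1$ a countable ordinal. There is
a $k$-algebra $R$ which is a simple, left and right Noetherian domain with
the following properties.
\begin{itemize}
\item[(a)] $R$ has a cyclic injective left module $W$ of Krull dimension
$\alpha$. If $\alpha=1$, then $W$ can be taken to be uniserial.
\item[(b)] The injective hull of any finitely generated torsion left
$R$-module is cyclic.
\item[(c)] Every finitely generated injective right $R$-module has finite
length.
\end{itemize}
\end{theorem}

In particular $(\dagger)$ is not left-right symmetric. If the chain
condition is required on one side only, the injective module can also be
made monolithic.

\begin{theorem}\label{mono}
Over any countable field there is an algebra $R$ which is a simple left
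Noetherian domain and has a simple left module whose injective hull is
cyclic, uniserial and not Artinian.
\end{theorem}

We do not know whether the ring in Theorem \ref{mono} can be chosen to be
right Noetherian as well. Proposition \ref{pos} shows that our construction
cannot achieve this.

Both theorems are deduced from Theorem \ref{real}, which realizes the
representations of any countably infinite partially ordered set as the
torsion modules over a simple Ore domain. We begin with rings $A\subset B$
of infinite triangular matrices, where $A$ has the modules we want but is far
from Noetherian. We then embed a free skew field $Q$ in $B$ so that $Q+A=B$,
and put $R=Q\cap A$. Building a subring by choosing sufficiently general
elements in prescribed cosets is a familiar method in commutative algebra,
see R. Heitmann \cite{H}. Here the choice is made on a line joining a free
generator to the prescribed element. The recent counterexamples to Jacobson's
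conjecture \cite{FB} and to Gorenstein symmetry \cite{Sh} are obtained
differently, from idealizer rings.

\section{Preliminaries.}

Throughout, $k$ is a finite or countably infinite field. For Ore domains and
Krull dimension we refer to \cite[Chapters 2 and 6]{MR}.

Let $F=k\langle y_1,y_2,\ldots\rangle$ be the free algebra on countably many
generators. An $m\times m$ matrix over $F$ is {\it full} if it is not the
product of an $m\times(m-1)$ matrix and an $(m-1)\times m$ matrix. Call a
ring homomorphism defined on $F$ {\it inverting} if it takes every full
matrix to an invertible matrix. We use the following theorem of P.M. Cohn
\cite[Section 7.5]{Co}: {\it there is a division ring $D\supset F$ such that
the inclusion is inverting, and every inverting homomorphism from $F$ to a
ring extends uniquely to $D$.} The ring $D$ is the free skew field. It is a
countable $k$-algebra, and we fix it for the rest of the paper.

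Let $\cP$ be a partially ordered set. A {\it representation} $V$ of $\cP$ is
a functor from $\cP$ to left $D$-spaces, so there are maps $V(q)\to V(p)$
for $q\leq p$. We write $\Rep(\cP,D)$ for the category of representations,
and set $\up q=\{p: p\geq q\}$ and $\dn q=\{p:p\leq q\}$. A subset $X$ of
$\cP$ is {\it convex} if $x\leq p\leq x'$ and $x,x'\in X$ imply $p\in X$. For
such $X$, let $D[X]$ be the representation which is $D$ at the points of $X$
and zero elsewhere, the maps between points of $X$ being identities.

All the nonzero weight spaces $D[X](p)$ are one-dimensional. So, as for the
uniserial module in \cite[Theorem 3.1(b)]{CM}, a subobject is determined by
the weights that occur in it. Precisely,
\begin{equation}\label{sub}
\mbox{the subrepresentations of $D[X]$ are the $D[U]$, with $U$ an up-set of $X$,}
\end{equation}
and $D[X]/D[U]=D[X\setminus U]$.

\begin{lemma}\label{inj}
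Let $R$ be a left Ore domain. A torsion left $R$-module which is injective in
the category of torsion modules is an injective $R$-module.
\end{lemma}
\begin{proof}
Let $E$ be the injective hull of such a module $M$. If $x\in E$ has zero
annihilator, then $Rx\cong R$ is torsion-free, so $Rx\cap M=0$, which is
impossible. Thus $E$ is torsion. It follows that $M$ is a direct summand of
$E$, and so $M=E$.
\end{proof}

\begin{lemma}\label{line}
Let $H$ be a ring of finite right dimension over a division subring $\Delta$,
and let $Z$ be a subfield of $\Delta$ which is central in $H$. Let $P(\tau)$
be a square matrix over the polynomial ring $H[\tau]$. If $P(1)$ is
invertible, then $P(\lambda)$ is invertible for all but finitely many
$\lambda\in Z$.
\end{lemma}
\begin{proof}
Replacing $H$ by a matrix ring over $H$, we may suppose that $P\in H[\tau]$.
Left multiplication embeds $H$ in $\operatorname{End}(H_\Delta)=M_n(\Delta)$.
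The elements of $Z$ become scalar matrices, and an element of $H$ is a unit
if and only if its image is. So we may regard $P$ as a matrix over
$\Delta[\tau]$.

By the Euclidean algorithm there is an invertible matrix $U$ over
$\Delta[\tau]$ such that $UP$ is triangular. Evaluation at $\lambda\in Z$ is
a ring homomorphism, so $P(\lambda)$ is invertible exactly when no diagonal
entry of $UP$ vanishes at $\lambda$. Taking $\lambda=1$ shows that these
entries are nonzero polynomials. Each has only finitely many roots in $Z$, as
we see by expanding its coefficients in a $Z$-basis of $\Delta$.
\end{proof}

\section{The Ring of Periodic Operators.}\label{per}

Let $t$ be a central variable, and set $L=D((t))$ and $\cO=D[[t]]$. In this
section $r$ runs through the powers of $2$. The elements $1,t,\ldots,t^{r-1}$
form a basis of $L$ as a right vector space over $L_r=D((t^r))$, and also of
$\cO$ as a right module over $D[[t^r]]$. Let $K_r$ be the endomorphism ring
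of the right $L_r$-space $L$, and put $C_r=\{x\in K_r: x(\cO)\subseteq\cO\}$.
Then
$$K_r\cong M_r(L_r),\qquad C_r\cong M_r(D[[t^r]]),\qquad K_r\subset K_{2r},
\qquad C_r=K_r\cap C_{2r}.$$
We identify $L$ with $K_1$, acting by left multiplication. Then $L_r$ is the
ring of scalar matrices in $K_r$, and $k((t^r))$ is central in $K_r$. Set
$$K=\bigcup_r K_r,\qquad C=\bigcup_r C_r.$$
The additive group $K/C$ is countable, since each $K_r/C_r$ is. If $x\in K$,
then $t^rx=xt^r\in C$ for all large $r$.

The ring $C$ is analogous to a ring of differential operators in positive
characteristic, see \cite{SPS}, and the next lemma is the corresponding form
of Kashiwara's equivalence. Call a $C$-module {\it $t$-torsion} if each of
its elements is killed by a power of $t$. Let $S$ be the $C$-$D$-bimodule
$L/\cO$. Let $S'$ be the $D$-$C$-bimodule of right $D$-linear maps $\cO\to D$
that vanish on some $t^r\cO$, with $C$ acting by composition.

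\begin{lemma}\label{kash}
\begin{itemize}\item[{}]
\item[(a)] The functor $S\otimes_D-$ is an equivalence from left $D$-spaces
to $t$-torsion left $C$-modules, and $C/Ct^n\cong S^n$ for all $n\geq1$.
\item[(b)] The functor $-\otimes_DS'$ is an equivalence from right $D$-spaces
to $t$-torsion right $C$-modules, and $C/t^nC\cong (S')^n$ for all $n\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The ring $C_r$ acts on the $r$-dimensional right $D$-space
$t^{-r}\cO/\cO$ as its full endomorphism ring, and $S$ is the union of these
spaces. Hence $C$ acts densely on $S_D$. In particular $S$ is simple, and the
map
$$C\longrightarrow S^n,\qquad x\mapsto (x(t^{-1})+\cO,\ldots,x(t^{-n})+\cO)$$
is onto. Its kernel consists of the $x$ with $x(t^{-n}\cO)\subseteq\cO$, that
is, with $xt^{-n}\in C$. Thus $C/Ct^n\cong S^n$. It follows that the
$t$-torsion modules are exactly the direct sums of copies of $S$. Finally
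$\Hom_C(C/Ct,S)=t^{-1}\cO/\cO$, so the endomorphisms of $S$ are the right
multiplications by elements of $D$. This gives the equivalence.

(b) The ring $C_r$ also acts on $\cO/t^r\cO$ as its full endomorphism ring,
so $C$ acts densely on ${}_DS'$. Let $\pi_j\in S'$ pick out the coefficient
of $t^j$. The map $x\mapsto(\pi_0x,\ldots,\pi_{n-1}x)$ from $C$ to $(S')^n$
is onto, with kernel $\{x:x(\cO)\subseteq t^n\cO\}=t^nC$. The elements of
$S'$ killed by $t$ form the space $D\pi_0$, and we conclude as in (a).
\end{proof}

\section{The Domain of a Partially Ordered Set.}

\begin{theorem}\label{real}
Let $\cP$ be a countably infinite partially ordered set. There is a countable
simple $k$-algebra $R=R(\cP)$, which is a left and right Ore domain but not a
division ring, such that the following hold.
\begin{itemize}
\item[(a)] The category of torsion left $R$-modules is equivalent to
$\Rep(\cP,D)$. The finitely generated torsion modules correspond to the
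quotients of finite direct sums of the $D[\up q]$, $q\in\cP$, and they are
all cyclic.
\item[(b)] The same is true of torsion right $R$-modules, with
$\Rep(\cP^{\op},D^{\op})$ and $D^{\op}[\dn q]$ in place of $\Rep(\cP,D)$ and
$D[\up q]$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1: The rings $A$ and $B$.} Call a $\cP\times\cP$ matrix $b$ over
$K$ {\it finitary} if it has only finitely many nonzero entries, and
$b_{pq}=0$ unless $p\geq q$. Let $B$ be the ring of all matrices $d1+b$ with
$d\in D$ and $b$ finitary. Let $A$ be the subring of $B$ consisting of the
matrices with entries in $C$. For $p\geq q$ we write $e_{pq}$ for the matrix
unit, and we put $e_p=e_{pp}$. Elements of $L$ multiply finitary matrices
entrywise.

The additive group $B/A$ is a direct sum of countably many copies of $K/C$,
so it is countable. Choose a sequence $b_1,b_2,\ldots$ of finitary matrices
which meets every coset of $A$ in $B$, and for which the set
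$\Sigma=\{s:b_s=0\}$ is infinite. Then choose finite nonempty sets
$\Phi_1\subset\Phi_2\subset\cdots$ with union $\cP$, and powers of two
$r_1<r_2<\cdots$, such that
\begin{equation}\label{choice}
b_s\in H_s\quad\mbox{and}\quad t^{r_s}b_s\in A .
\end{equation}
Here $H_s$ denotes the ring of finitary matrices supported on
$\Phi_s\times\Phi_s$ with entries in $K_{r_s}$. Its identity element is
$\eps_s=\sum_{p\in\Phi_s}e_p$. It has finite right dimension over
$L_{r_s}\eps_s$, and if $Z_s=k((t^{r_s}))$, then $Z_s\eps_s$ is central in
$H_s$. Set
$$B_0=D1,\qquad B_s=D(1-\eps_s)\times H_s\quad(s\geq1).$$
These form an increasing chain of subrings of $B$, with union $B$.

\medskip
{\it Step 2: There is a division subalgebra $Q\cong D$ of $B$ with $Q+A=B$.}
For $\lambda\in Z_s$ put
\begin{equation}\label{theta}
\theta_s(\lambda)=y_s(1-\eps_s)+\lambda y_s\eps_s+(1-\lambda)b_s\in B_s .
\end{equation}
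Note that $\theta_s(1)=y_s1$. We claim that nonzero elements
$\lambda_s\in t^{r_s}k[[t^{r_s}]]$ can be chosen successively so that each of
the $k$-algebra homomorphisms
$$\psi_s:F\longrightarrow B_s,\qquad
\psi_s(y_j)=\begin{cases}\theta_j(\lambda_j)&\mbox{if } j\leq s,\\
y_j1&\mbox{if } j>s\end{cases}$$
is inverting. This is clear for $\psi_0$. Suppose that $\psi_{s-1}$ is
inverting, and let $M$ be a full matrix over $F$. Define $\psi_s$ using an
arbitrary $\lambda\in Z_s$ in place of $\lambda_s$, and consider the two
components of $\psi_s(M)$. The component over $D(1-\eps_s)\cong D$ is $M$
itself, which is invertible. Since $\lambda\eps_s$ is central in $H_s$, the
component over $H_s$ has the form $P_M(\lambda)$, where $P_M$ is a matrix over
$H_s[\tau]$ that does not depend on $\lambda$. Moreover $P_M(1)$ is the
$H_s$-component of $\psi_{s-1}(M)$, so it is invertible. By Lemma \ref{line},
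$\psi_s(M)$ is invertible for all but finitely many $\lambda\in Z_s$. There
are only countably many full matrices, whereas $t^{r_s}k[[t^{r_s}]]$ is
uncountable. So $\lambda_s$ can be chosen as claimed.

Put $f_s=\theta_s(\lambda_s)$, and define $\psi:F\to B$ by $\psi(y_s)=f_s$.
A matrix over $F$ involves only finitely many generators, so $\psi$ is
inverting and extends to $D$. Let $Q$ be the image of $D$. By
(\ref{choice}) and (\ref{theta}),
$$f_s-b_s=y_s(1-\eps_s)+\lambda_sy_s\eps_s-\lambda_sb_s\in A .$$
Hence $Q$ meets every coset of $A$ in $B$.

\medskip
{\it Step 3: $R=Q\cap A$ is a left and right Ore domain with quotient ring
$Q$.} Let $s\in\Sigma$. Then $0\neq f_s\in R$. Write $\lambda_s=t^{n_s}u_s$,
where $u_s$ is a unit of $k[[t^{r_s}]]$ and $n_s\geq r_s$, and set
$$g_s=(1-\eps_s)+t^{n_s}\eps_s,\qquad v_s=y_s(1-\eps_s)+y_su_s\eps_s .$$
Then $v_s$ is a unit of $A$ and $f_s=v_sg_s=g_sv_s$. In particular
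$f_s^{-1}\notin A$, so $R$ is not a division ring.

Given $x=d1+b\in B$, for all large $s\in\Sigma$ we have $g_sb=t^{n_s}b\in A$
and $bg_s=bt^{n_s}\in A$. Thus $f_sx$ and $xf_s$ lie in $A$. If $x\in Q$ they
lie in $R$, which proves the assertion. Taking $x=f^{-1}$ we also see that
\begin{equation}\label{cofinal}
\mbox{if $0\neq f\in R$, then $f_s\in Rf\cap fR$ for all large $s\in\Sigma$.}
\end{equation}

\medskip
{\it Step 4: Restriction of scalars is an equivalence from the left
$A$-modules that are torsion over $R$ to the torsion left $R$-modules.} Let
$0\neq f\in R$. If $a\in A$, then by Step 2 we can write $af^{-1}=x+a'$ with
$x\in Q$ and $a'\in A$. Then $xf=a-a'f\in Q\cap A=R$, so $A=R+Af$. Also if
$af\in R$, then $a\in Q\cap A=R$, so $R\cap Af=Rf$. Therefore
\begin{equation}\label{same}
R/Rf\cong A/Af .
\end{equation}
In other words the natural map $M\to A\otimes_RM$ is bijective for $M=R/Rf$.
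Since $R$ is an Ore domain, any torsion module is the cokernel of a map
between direct sums of modules of this form. So by right exactness the map is
bijective for every torsion module $M$. If $M$ is in addition an $A$-module,
the action map $A\otimes_RM\to M$ is left inverse to this bijection, and so
is an isomorphism. Thus $A\otimes_R-$ is inverse to restriction.

\medskip
{\it Step 5: Proof of (a) and (b).} By (\ref{cofinal}), a left $A$-module $M$
is torsion over $R$ if and only if each $m\in M$ is killed by $g_s$ for some
$s\in\Sigma$. Now $g_sm=0$ means that $m=\eps_sm$ and $(t^{n_s}\eps_s)m=0$.
The sets $\Phi_s$ exhaust $\cP$, and $n_s\to\infty$. So the condition on $M$
is that
$$M=\bigoplus_{p\in\cP}e_pM,\quad\mbox{with each $e_pM$ a $t$-torsion
$C$-module.}$$
To give such a module is to give $t$-torsion $C$-modules $M_p$, together with
$C$-linear maps $e_{pq}:M_q\to M_p$ for $p\geq q$ that define a functor on
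$\cP$. By Lemma \ref{kash}(a) and Step 4, the assignment
$$V\longmapsto\bigoplus_{p\in\cP}S\otimes_DV(p)$$
is therefore an equivalence from $\Rep(\cP,D)$ to the torsion left
$R$-modules.

For $s\in\Sigma$, equation (\ref{same}) gives
$$R/Rf_s\cong A/Ag_s\cong\bigoplus_{q\in\Phi_s}Ae_q/A(t^{n_s}e_q).$$
The $p$-component of the $q$-th summand is $C/Ct^{n_s}\cong S^{n_s}$ if
$p\geq q$, and is zero otherwise. The matrix units act as identity maps
between the nonzero components. Hence
\begin{equation}\label{cyc}
R/Rf_s\quad\mbox{corresponds to}\quad\bigoplus_{q\in\Phi_s}D[\up q]^{\,n_s}.
\end{equation}
By (\ref{cofinal}), a finitely generated torsion module is a quotient of a
finite direct sum of modules $R/Rf_s$ with $s\in\Sigma$. Conversely, any
finite direct sum of representations $D[\up q]$ is a direct summand of the
one in (\ref{cyc}) for large $s$, so its quotients correspond to cyclic
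modules. This proves (a).

The arguments of Step 4 and of this step apply equally to right modules,
using Lemma \ref{kash}(b). The only change is that $e_{pq}$ now maps $Me_p$
to $Me_q$, so that the order is reversed. This proves (b).

\medskip
{\it Step 6: $R$ is simple.} Let $J$ be a nonzero ideal of $R$. By
(\ref{cofinal}), $f_s\in J$ for some $s\in\Sigma$. The torsion left module
$M=R/J$ is killed by $f_s$, and hence, as an $A$-module, by $g_s$. So
$t^{n_s}$ kills each of the $C$-modules $e_pM$. These are direct sums of
copies of $S$, and $t$ acts surjectively on $S$. Therefore $M=0$ and $J=R$.
\end{proof}

The equivalences in Theorem \ref{real} preserve lattices of subobjects, so
they preserve chain conditions and Krull dimension. A ring is left Noetherian
if all its proper cyclic left modules are Noetherian. Consequently
\begin{equation}\label{noeth}
\begin{array}{l}
\mbox{$R(\cP)$ is left Noetherian if and only if every $D[\up q]$ is Noetherian,}\\
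\mbox{$R(\cP)$ is right Noetherian if and only if every $D^{\op}[\dn q]$ is Noetherian.}
\end{array}
\end{equation}

\section{Injective Representations.}

An {\it ideal} of $\cP$ is a nonempty down-set $I$ in which any two elements
have an upper bound. We say that $\cP$ is {\it partially well ordered} if
every infinite sequence $p_1,p_2,\ldots$ in $\cP$ has terms $p_i\leq p_j$
with $i<j$. In this case the up-sets of any subset of $\cP$ satisfy the
ascending chain condition. So by (\ref{sub}) every $D[X]$ is Noetherian.

\begin{lemma}\label{ideal}
\begin{itemize}\item[{}]
\item[(a)] If $I$ is an ideal of $\cP$, then $D[I]$ is injective in
$\Rep(\cP,D)$.
\item[(b)] Every Noetherian representation embeds in a finite direct sum of
representations $D[I]$, with each $I$ an ideal.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $I$ is a down-set, a morphism $V\to D[I]$ is the same thing as a
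compatible family of linear maps $V(p)\to D$, $p\in I$. Thus
$$\Hom(V,D[I])=\Hom_D\Big(\varinjlim_{p\in I}V(p),\,D\Big).$$
The limit is directed, so this functor of $V$ is exact.

(b) A Noetherian representation has an essential subrepresentation which is a
finite direct sum of uniform ones. We may take each summand to be generated
by a single vector. It is then a quotient of some $D[\up q]$, and so has the
form $D[X]$ with $X$ convex. By (\ref{sub}), uniformity means that any two
elements of $X$ have an upper bound in $X$. Hence $I=\bigcup_{x\in X}\dn x$
is an ideal. By convexity $X$ is an up-set of $I$, so $D[X]\subseteq D[I]$.
By (a) these embeddings extend to the whole representation, and the extension
is injective because it is so on an essential subrepresentation.
\end{proof}

To control the Krull dimension we intersect two well-orderings, a device that
goes back to W. Sierpi\'nski \cite{Si}. Let $\alpha\geq1$ be a countable
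ordinal and fix a bijection $\nu:\omega^\alpha\to\N$, taking the identity map
if $\alpha=1$. Let $\cP_\alpha$ be the set $\omega^\alpha$, partially ordered
by
$$\beta\preceq\beta'\quad\mbox{if and only if}\quad
\beta\leq\beta'\ \mbox{ and }\ \nu(\beta)\leq\nu(\beta').$$
Thus $\cP_1=\N$ with its usual order.

\begin{lemma}\label{sier}
\begin{itemize}\item[{}]
\item[(a)] The set $\cP_\alpha$ is partially well ordered and is an ideal of
itself, and each set $\dn\beta$ is finite.
\item[(b)] $\Kdim D[\cP_\alpha]=\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Any infinite sequence of ordinals has a non-decreasing infinite
subsequence. Applying this twice gives the first statement. Each nonempty
final segment of $\omega^\alpha$ is infinite, so $\nu$ is unbounded on it,
and this gives the second. The third is clear.

(b) Let $X$ be a convex subset of $\cP_\alpha$, and let $\xi$ be its order
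type as a set of ordinals. We show by induction on $\delta$ that
$$\Kdim D[X]=\delta\quad\mbox{whenever}\quad
\omega^\delta\leq\xi<\omega^{\delta+1}.$$
Final segments of $X$ under $\leq$ are up-sets under $\preceq$. So cutting $X$
into consecutive intervals $X_0,X_1,\ldots$ under $\leq$ gives a descending
chain in $D[X]$ with factors $D[X_i]$. By the Cantor normal form of $\xi$, we
may therefore assume that $\xi=\omega^\delta$. If $\delta=0$, then $D[X]$ is
simple.

Suppose that $\delta>0$. For each $\eta<\delta$, the set $X$ begins with
infinitely many consecutive intervals of type $\omega^\eta$. By induction the
corresponding factors have Krull dimension $\eta$, so $\Kdim D[X]>\eta$. Hence
$\Kdim D[X]\geq\delta$.

On the other hand, a proper quotient of $D[X]$ has the form $D[X\setminus U]$
with $U$ a nonempty up-set of $X$. Fix $\beta\in U$. Every
$\beta'\in X\setminus U$ satisfies $\beta'<\beta$ or $\nu(\beta')<\nu(\beta)$,
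and the second inequality has only finitely many solutions. Since
$\omega^\delta$ is a limit ordinal, $X\setminus U$ has order type less than
$\omega^\delta$. So by induction every proper quotient of $D[X]$ has Krull
dimension less than $\delta$, and $\Kdim D[X]\leq\delta$.
\end{proof}

\section{Two Positive Results.}

The first part of the next proposition is needed for Theorem \ref{main}(c).
The second shows the limits of the construction.

\begin{prop}\label{pos}
\begin{itemize}\item[{}]
\item[(a)] Let $R$ be a left and right Noetherian domain whose proper cyclic
left modules are Artinian. Then $R$ satisfies $(\dagger)$.
\item[(b)] If $R(\cP)$ is right Noetherian, then the injective hull of every
simple left $R(\cP)$-module is Artinian.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $E$ be a finitely generated injective left module. If $E$ is torsion,
it is Artinian by hypothesis. Otherwise $E$ contains a copy of $R$, and hence
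of its injective hull, the quotient division ring $Q$. Then ${}_RQ$ is
finitely generated, so $Q=Qf\subseteq R$ for some nonzero $f\in R$. Thus $R$
is a division ring, and again $E$ is Artinian.

(b) A simple left module is torsion, so it corresponds to $D[\{p\}]$ for some
$p\in\cP$. This embeds in $D[\dn p]$, which corresponds to an injective module
by Lemmas \ref{ideal}(a) and \ref{inj}. By (\ref{noeth}) and (\ref{sub}), the
down-sets of $\dn p$ satisfy the ascending chain condition. Taking
complements, its up-sets satisfy the descending chain condition. So $D[\dn p]$
is Artinian.
\end{proof}

\section{Finitely Generated Injective Modules.}

\noindent{\bf Proof of Theorem \ref{main}.} Let $R=R(\cP_\alpha)$, which is a
simple domain by Theorem \ref{real}. By Lemma \ref{sier}(a), each $D[\up q]$
is Noetherian and each $D^{\op}[\dn q]$ has finite length. So $R$ is left and
right Noetherian by (\ref{noeth}), and its proper cyclic right modules have
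finite length. Now (c) follows from Proposition \ref{pos}(a), applied to
$R^{\op}$.

Let $I$ be an ideal of $\cP_\alpha$, and let $E_I$ be the torsion left module
corresponding to $D[I]$. Then $E_I$ is Noetherian, and it is an injective
$R$-module by Lemmas \ref{ideal}(a) and \ref{inj}. By Lemma \ref{ideal}(b),
the injective hull of a finitely generated torsion left module is a direct
summand of a finite direct sum of modules $E_I$. It is therefore finitely
generated and torsion, and so is cyclic by Theorem \ref{real}(a). This proves
(b).

For (a) take $W=E_I$ with $I=\cP_\alpha$. This is a cyclic injective module,
and $\Kdim W=\alpha$ by Lemma \ref{sier}(b). If $\alpha=1$, then by
(\ref{sub}) the nonzero submodules of $W$ form a chain
$$W=W_0\supset W_1\supset W_2\supset\cdots,$$
where $W_n$ corresponds to $D[\up n]$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{mono}.} Let $\cP$ be the well-ordered set
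$\omega+1$ and let $R=R(\cP)$. Then $R$ is a simple domain, and is left
Noetherian by (\ref{noeth}). Let $E$ be the module corresponding to
$D[\cP]=D[\up0]$. It is cyclic by Theorem \ref{real}(a), and injective by
Lemmas \ref{ideal}(a) and \ref{inj}. By (\ref{sub}) its submodules are
$$E=E_0\supset E_1\supset E_2\supset\cdots\supset E_\omega\supset0 .$$
Thus $E$ is uniserial and not Artinian, and it is the injective hull of the
simple module $E_\omega$. \hfill$\square$

\bigskip
We close with two remarks. First, the ring $R(\N)$ has right Krull dimension
one and left Krull dimension two. By Proposition \ref{pos}(a), no Noetherian
domain of smaller left Krull dimension can fail $(\dagger)$. Secondly,
$(\dagger)$ can fail on both sides at once. If $\cP$ is the disjoint union of
$\N$ and $\N^{\op}$, then $R(\cP)$ is left and right Noetherian by
(\ref{noeth}). The first component gives a cyclic injective left module that
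is not Artinian, and the second gives such a right module.

\end{document}
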